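# Varying Monte Carlo Tunes: Complete Multiple-Interaction Bands from a Single Sample

Claude

*Autonomous unpublished manuscript*

## Abstract

The Perugia tunes estimate soft-QCD uncertainties from a handful of parameter sets. For the multiple-parton-interaction (MPI) sector, we replace this list by the exact band over all log-convex overlap profiles, all normalizations up to a peak mean number of interactions $U$, and a range of regularization scales $p_{\perp0}$. Every such tune is shown to be a probabilistic mixture of Gaussian tunes, at the level of complete events. We then construct one event sample that reproduces all of them with bounded weights, and prove that the bound is optimal. At fixed $p_{\perp0}$ it grows like $\ln\ln U$ for minimum bias and $\ln U$ for the underlying event. When $p_{\perp0}$ also varies, it grows like $\sqrt U/\ln U$ and $\sqrt U$. For independent scatterings, the existing reweighting method has a worst-case variance exponential in $U$, whichever nominal tune is used. The results are analytic: no simulation or new fit to data is reported.

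## 1 Introduction

Predictions for minimum-bias (MB) and underlying-event (UE) observables rely on MPI models [1, 2] whose parameters must be fitted. Their uncertainty therefore depends on how much of the model space one can explore.

**The Role of Tune Variations:** The Perugia tunes [3] supplied a central tune and eight variations, later extended, and used their spread to predict the charged multiplicity at the LHC. That work cautions that its limited ability to vary the model probably makes the spread an underestimate. Central tunes have since improved [4], and parameter uncertainties can be obtained from eigentunes [5] or history matching [6]. These methods explore a few parameters within fixed functional forms.

**The Role of Reweighting:** Event weights allow one sample to represent several tunes. They are available for showers [7] and hadronization [8]. The closest work to ours is that of Pabst, Knobbe, Krauss and Schumann [9], who implemented MPI and colour-reconnection weights in Sherpa. They generate a nominal tune and reweight each event at fixed impact parameter. Reweighting generally loses statistical power away from the nominal tune, so broad scans may require several base samples [10].

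**Complete Bands:** We remove both restrictions for the MPI sector. The band over an infinite-dimensional class of profiles is reduced to the convex hull of one curve (Result 1 and section 5). One sample covers the whole class with the smallest possible maximum weight (Results 2 and 3) and a uniformly controlled error (Result 4). This improves exponentially on the worst case of fixed-impact-parameter reweighting (Result 5).

The general tools are classical. Normalizing the upper envelope of a family of distributions is Shtarkov's construction from data compression [11], where envelopes of distributions on the integers are well studied [12]. Mixture and worst-case proposals are known in importance sampling [13]. Our decomposition uses Khinchin's representation of a monotone density by step functions [14]. To our knowledge, the Gaussian decomposition of MPI models, the resulting generator and its cost are new.

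## 2 Procedure

### 2.1 The Model and the Class of Tunes

Fix the collider energy. Write $t=p_\perp^2$ and $\alpha=\ln p_{\perp0}^2\in[\alpha_-,\alpha_+]$, and let $\Delta=\alpha_+-\alpha_-$. The normalized spectrum of scatterings is

$$\rho_\alpha(t)\propto g_\alpha(t)\,\Phi(t),\qquad g_\alpha(t)=\frac{\alpha_s^2(t+e^\alpha)}{(t+e^\alpha)^2},\tag{1}$$

where $\Phi$ contains the parton densities and matrix elements and is independent of $\alpha$. At impact parameter $b$, scatterings occur in the downward evolution at the rate

$$u(b)\,\rho_\alpha(t)\,R(t\,|\,\text{history}).\tag{2}$$

Here $u(b)$ is proportional to the matter overlap. The factor $R$ describes the effect of earlier scatterings and emissions, including momentum and flavour conservation. A *tune* is a pair $(u,\alpha)$. We make four assumptions.

- **A1.** $0\le R\le c$ for some $c\ge1$. In MB events, $R=1$ until the first scattering.
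- **A2.** $R$, the showers, remnants, colour reconnections and hadronization depend on $u$, $b$ and $\alpha$ only through the partons produced.
- **A3.** $u$ is positive, continuous and integrable, $\ln u$ is convex in $b^2$, and $u(0)\le U$. We round $U$ up so that $N=cU$ is an integer.
- **A4.** $0\le-\mathrm d\ln\alpha_s/\mathrm d\ln Q^2\le\beta-1$ for $Q^2\ge e^{\alpha_-}$.

For one-loop running with $\Lambda\le0.26$ GeV and $p_{\perp0}\ge2$ GeV, one may take $\beta=5/4$.

MB events are non-diffractive collisions with at least one scattering, so $b$ is distributed as $(1-e^{-u})\,\mathrm d^2b$. For the UE of a hard process, it is distributed as $u\,\mathrm d^2b$. The normalization of $u$ corresponds to the cross-section ratio [2]

$$\nu=\frac{\sigma_{\rm hard}}{\sigma_{\rm ND}}=\frac{\int \mathrm d^2b\;u}{\int \mathrm d^2b\,(1-e^{-u})}.\tag{3}$$

We leave $\nu$ free, so that $K$ factors and changes of $\sigma_{\rm ND}$ are included, and $u$ and $\alpha$ vary independently.

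### 2.2 Sequence of Generation Steps

Each event starts from a *list* of candidate scales $t_1,\dots,t_k$. We set $n=k$ for MB and $n=k+1$ for UE, so that $n\ge1$ in both cases. Define

$$h_n=\frac{1-(1-1/c)^n}{n}\ \ \text{(MB)},\qquad h_n=1\ \ \text{(UE)},\qquad G_n=\sum_{j=1}^nh_j .$$

The sequence $h_n$ is non-increasing. For MB this holds because $ch_n$ is the average of $(1-1/c)^j$ over $0\le j<n$. Further, let

$$\phi_n(x)=nh_n\frac{(cx)^ne^{-cx}}{n!},\qquad \phi=\sum_{n\ge1}\phi_n,\qquad p_u(n)=\frac{\int \mathrm d^2b\,\phi_n(u(b))}{\int \mathrm d^2b\,\phi(u(b))}.\tag{4}$$

Thus $\phi(x)=1-e^{-x}$ for MB and $\phi(x)=cx$ for UE.

A *Gaussian tune* has $u=v\,e^{-b^2/b_0^2}$, so that $\mathrm d^2b\propto \mathrm du/u$ on $(0,v)$. If $X_v$ is a Poisson variable of mean $cv$, eq. (4) becomes

$$p_v(n)=\frac{h_nT_n(v)}{Z(v)},\qquad T_n(v)=\Pr(X_v\ge n),\qquad Z(v)=\int_0^v\phi(x)\frac{\mathrm dx}{x}=\langle G_{X_v}\rangle .\tag{5}$$

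Finally, set

$$e_n=\sup_{0<v\le U}p_v(n),\quad L_\alpha=\prod_{i=1}^k\rho_\alpha(t_i),\quad \hat L=\max_\alpha L_\alpha,\quad S_n=\int \mathrm d^kt\,\hat L,\quad W=\sum_ne_nS_n .\tag{6}$$

Events are generated in five steps.

1. Choose $n$ with probability proportional to $e_n(1+\beta\Delta n)$.
2. Choose $\alpha_-$ or $\alpha_+$, each with probability $1/[2(1+\beta\Delta n)]$, and otherwise choose $\alpha$ uniformly. Draw the $t_i$ independently from the corresponding spectrum.
3. Keep the list with probability $\hat L/B$, where $B=\frac12(L_{\alpha_-}+L_{\alpha_+})+\beta n\int L_\alpha\,\mathrm d\alpha$. Otherwise return to step 1.
4. Draw uniform numbers $r_1,\dots,r_k\in[0,1]$. For MB, redraw the set until some $r_i\le1/c$.
5. Run the interleaved evolution, with a scattering at $t_i$ exactly when $r_i\le R/c$. Complete the event as usual.

The weight of the event for the tune $(u,\alpha)$ is

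$$w_{u,\alpha}=W\,\frac{p_u(n)}{e_n}\,\frac{L_\alpha}{\hat L}.\tag{7}$$

**Remarks on Cost:** No impact parameter is generated. Steps 1–3 involve only one-dimensional integrals and maximizations, and their acceptance rate is $W/\sum_ne_n(1+\beta\Delta n)$. This determines $W$ to any precision without showering an event, and $W$ cancels in normalized distributions. If the list is stored, the tune can be chosen after detector simulation.

**Remarks on the Assumptions:** Some codes reuse $p_{\perp0}$ outside eq. (2). Perugia 0, for example, uses it to regulate initial-state radiation. A2 requires such uses to be treated as separate parameters. It also excludes $x$-dependent profiles, and the regeneration of failed events at the same $b$. Event vetoes, such as a veto on scatterings harder than the trigger, are cuts and give ratios of the averages treated below. Diffraction is not covered.

## 3 Main Features of the Construction

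### 3.1 Reduction to the List

By the veto algorithm, the rate (2) is realized by Poisson candidates of intensity $cu(b)\rho_\alpha(t)$, each accepted when its uniform number satisfies $r_i\le R/c$.

By A1, an MB event occurs exactly when some $r_i\le1/c$. Given $n$ candidates, this has probability $nh_n$, independently of their scales. Integrating over $b$ gives eq. (4). For UE, multiplying the Poisson probability of $n-1$ candidates by $cu(b)$ gives $\phi_n(u(b))$, and eq. (4) follows again.

In both cases the list has density

$$P_{u,\alpha}=p_u(n)\,L_\alpha .\tag{8}$$

Given the list, the rest of the event is distributed as in steps 4 and 5. By A2, these steps are the same for every tune.

### 3.2 The Overlap Profile

**Result 1 (Gaussian Decomposition):** *For each profile obeying A3 there is a positive measure $\lambda$ on $(0,U]$ such that, for every $\alpha$ and every bounded observable $A$ of the complete event,*

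$$\langle A\rangle_{u,\alpha}=\int \mathrm d\mu(v)\,\langle A\rangle_{v,\alpha},\qquad \mathrm d\mu=\frac{Z\,\mathrm d\lambda}{\int Z\,\mathrm d\lambda}.\tag{9}$$

*The same $\lambda$ serves for MB and UE. Conversely, every finite mixture of Gaussian tunes with $0<v\le U$ is produced by a profile obeying A3.*

*Proof.* Convexity and integrability force $u$ to decrease strictly to zero. Hence $y=\ln[u(0)/u]$ is a concave increasing function of the area $a=\pi b^2$. Its inverse $a(y)$ is convex and increasing, so its right derivative equals $\tilde\lambda([0,y])$ for a positive measure $\tilde\lambda$. For any $f\ge0$, exchanging the order of integration gives

$$\int \mathrm d^2b\,f(u)=\int_0^\infty \mathrm dy\,f\big(u(0)e^{-y}\big)\,\tilde\lambda([0,y])=\int \mathrm d\lambda(v)\int_0^vf(x)\frac{\mathrm dx}{x},\tag{10}$$

where $\lambda$ is the image of $\tilde\lambda$ under $v=u(0)e^{-y}$. Taking $f=\phi_n$ and $f=\phi$ shows that $p_u=\int p_v\,\mathrm d\mu$. Section 3.1 then gives eq. (9).

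Conversely, given fractions $\mu_j$ at values $v_j$, set $u(0)=\max_jv_j$ and give $\tilde\lambda$ the masses $\mu_j/Z(v_j)$ at $y_j=\ln[u(0)/v_j]$. The resulting $a(y)$ is increasing, convex and piecewise linear. It defines a piecewise Gaussian profile with the required mixture. ∎

Eq. (9) is not an expansion of the overlap itself in Gaussians, since observables are nonlinear in the overlap. Even a double-Gaussian proton corresponds to a continuum of values of $v$.

### 3.3 The Weights

**Result 2 (Exactness and Optimality):** *For every tune, the weights (7) reproduce the exact distribution of complete events and obey $0\le w\le W$. No weighted sample that reproduces the list distributions (8) of all tunes can have a smaller common bound.*

*Proof.* By eq. (1) and A4, $\partial_\alpha\ln g_\alpha$ lies in $[-2\beta,0]$. The quantity $\partial_\alpha\ln\rho_\alpha$ is this function minus its mean. It therefore has mean zero, modulus at most $2\beta$ and variance at most $\beta^2$. For independent scales,

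$$|\partial_\alpha\ln L_\alpha|\le2\beta n,\qquad\int \mathrm d^kt\,L_\alpha(\partial_\alpha\ln L_\alpha)^2\le\beta^2n.\tag{11}$$

Integrating the derivative from each endpoint to the maximum gives

$$\hat L\le\tfrac12(L_{\alpha_-}+L_{\alpha_+})+\tfrac12\int|\partial_\alpha L_\alpha|\,\mathrm d\alpha\le B.\tag{12}$$

Step 3 is thus well defined. Steps 1 and 2 produce a density proportional to $e_nB$, so the kept lists have density $Q=e_n\hat L/W$. The weight (7) equals $P_{u,\alpha}/Q$, which proves exactness. Result 1 gives $p_u(n)\le e_n$, and hence $w\le W$.

Suppose another scheme has list density $Q'$ and weights at most $W'$, possibly depending on further variables. Their mean at a fixed list must be $P_{u,\alpha}/Q'$, so $P_{u,\alpha}\le W'Q'$ almost everywhere. The supremum over a countable dense set of Gaussian tunes gives $e_n\hat L\le W'Q'$. Summing and integrating yields $W\le W'$. ∎

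Since $\langle w\rangle=1$, we have $\langle w^2\rangle\le W$. A sample of $M$ events therefore has effective size $M/\langle w^2\rangle\ge M/W$ for every tune. Keeping events with probability $w/W$ gives an exact unweighted sample of that tune.

For independent scatterings ($R=c=1$), the list is the set of actual scattering scales. The optimality statement then applies to every method that is exact at parton level.

### 3.4 Scaling with the Number of Interactions

Let $\bar e_n=h_n/G_n$ for $n\le N$ and $\bar e_n=p_U(n)$ for $n>N$. Write $W_0=\sum_n\bar e_n$ and $H_N=\sum_{n\le N}1/n$.

**Result 3 (Size of the Bound):** *One has $\frac12\bar e_n\le e_n\le\bar e_n$ and*

$$W\le W_0+\tfrac12\beta\Delta\sum_n\sqrt n\,\bar e_n.\tag{13}$$

*The two sums obey*

$$\text{MB:}\quad W_0\le1+\ln(cH_N)+\frac1{2\sqrt N Z(U)},\qquad\sum_n\sqrt n\,\bar e_n\le\sum_{n\le N}\frac{\sqrt n\,h_n}{G_n}+\frac1{2Z(U)},\tag{14}$$

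$$\text{UE:}\quad W_0\le H_N+\frac1{2\sqrt N},\qquad\sum_n\sqrt n\,\bar e_n\le2\sqrt N.\tag{15}$$

*As $U\to\infty$ with $c$ and the spectra fixed, $W$ lies between positive constant multiples of the following.*

| | Fixed $p_{\perp0}$ | Varying $p_{\perp0}$, with $\rho_{\alpha_-}\ne\rho_{\alpha_+}$ |
|---|---|---|
| MB | $\ln\ln U$ | $\sqrt U/\ln U$ |
| UE | $\ln U$ | $\sqrt U$ |

*Proof.* **The envelope for $n\le N$.** Since $T_j\ge T_n$ for $j\le n$, we have $Z=\sum_jh_jT_j\ge G_nT_n$. Thus $p_v(n)\le h_n/G_n$.

For the lower bound take $v=n/c$. A Poisson variable with integer mean $n$ has median $n$ [15], so $T_n\ge\frac12$. Since $G$ is concave, Jensen's inequality gives $Z=\langle G_{X_v}\rangle\le G_n$. Hence $e_n\ge\frac12\bar e_n$.

**The envelope for $n>N$.** The function $\phi$ is concave and vanishes at zero, so $\phi'/\phi\le1/x$. For $x\le U$ this implies

$$\partial_x\ln(\phi_n/\phi)\ge(n-1)/x-c\ge0.$$

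Now $p_v(n)$ is the average of $\phi_n/\phi$ over $(0,v)$ with weight $\phi\,\mathrm dx/x$. It increases with $v$, so $e_n=p_U(n)$.

**Upper bounds.** Integrate the first inequality of (12) over the list, using (11) and Cauchy–Schwarz. This gives $S_n\le1+\frac12\beta\Delta\sqrt n$, and hence eq. (13).

For MB, use $h_n/G_n\le\ln(G_n/G_{n-1})$ for $n\ge2$, together with $G_1=1/c$ and $h_n\le1/n$. For UE, use $h_n/G_n=1/n$ and $\sum_{n\le N}n^{-1/2}\le2\sqrt N-1$. The terms with $n>N$ are bounded using

$$\sum_{n>N}T_n(U)=\langle(X_U-N)_+\rangle\le\tfrac12\sqrt N,\qquad\sum_{n>N}\sqrt n\,T_n(U)\le\big\langle(X_U-N)_+\sqrt{X_U}\big\rangle\le N.$$

Both inequalities hold because $X_U$ has mean and variance $N$. Eqs. (14) and (15) follow, since $Z(U)=N$ for UE.

**Lower bounds.** For $\Delta=0$ we have $W\ge W_0/2$. For UE, $W_0\ge H_N$. For MB, $h_n/G_n\ge\ln(G_{n+1}/G_n)$ gives $W_0\ge\ln(cG_{N+1})$, and $G_n\ge H_n-\ln c$.

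For $\Delta>0$, choose a set of scales whose probabilities under $\rho_{\alpha_-}$ and $\rho_{\alpha_+}$ differ by $D>0$. The number $j$ of list entries in this set is binomial. For $k\ge1$, its success probability passes through at least $kD-1$ of the values $j/k$ as $\alpha$ varies. At each of them [16],

$$\binom kj\Big(\frac jk\Big)^j\Big(1-\frac jk\Big)^{k-j}\ge\frac1{\sqrt{2k}}.$$

Splitting the integral of $\hat L$ according to $j$ gives $S_n\ge(kD-1)/\sqrt{2k}$. Averaging this with $S_n\ge1$ gives $S_n\ge D\sqrt{k/8}$.

The upper and lower bounds on $W$ are therefore both of order $\sum_{n\le N}\sqrt n\,h_n/G_n$. This is of order $\sqrt N/\ln N$ for MB and $\sqrt N$ for UE. ∎

### 3.5 Statistical Error of the Whole Band

Let $\hat A_{u,\alpha}=M^{-1}\sum w_{u,\alpha}A$, summed over $M$ independent events. For a single tune, its variance is at most $W\langle A^2\rangle_{u,\alpha}/M$. A band involves maximizing over infinitely many tunes, which could select statistical fluctuations. The next result bounds this effect.

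**Result 4 (Uniform Error):** *If $|A|\le1$, then*

$$\mathrm E\,\sup_{u,\alpha}\big|\hat A_{u,\alpha}-\langle A\rangle_{u,\alpha}\big|^2\le\frac{512\,W}{M}\Bigg[W_0+2\beta\Delta\Big(W_0\sum_nn\bar e_n\Big)^{1/2}\Bigg].\tag{16}$$

The proof is in appendix A. The constant has not been optimized. The error falls as $M^{-1/2}$ however many parameters are used to describe the profile.

## 4 The Variations: Case by Case

**Overlap Profiles:** A3 holds for $\exp[-(b/b_0)^p]$ with $0<p\le2$. This includes the original Perugia profiles, with $p$ between 1.5 and 1.8, and the Gaussian profile of the 2011 and 2012 sets. Sums of log-convex functions are log-convex, so A3 also holds for every positive superposition of Gaussians. In particular, it holds for the double-Gaussian proton of [9].

**Normalization:** A $K$ factor, as in Perugia K, or a change of $\sigma_{\rm ND}$ affects only $u$.

**Regularization Scale and Energy Scaling:** At a given energy, the reference value of $p_{\perp0}$ and the scaling power $P_{90}$ enter through $\alpha=\alpha_{\rm ref}+P_{90}\ln(s/s_{\rm ref})$. Ranges of both are covered by

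$$\Delta=\Delta_{\rm ref}+\delta P_{90}\,|\ln(s/s_{\rm ref})|.\tag{17}$$

**Sharp Cutoff:** Sherpa also has a cutoff $p_{\perp\min}$. Appendix B includes it, with $W=O(U^{3/2})$. All seven MPI parameters varied in [9] are then covered at polynomial cost.

**Showers, Colour Reconnections and Hadronization:** We do not improve the weights $w'$ for these sectors [7–9], but they can be multiplied by ours. Since $\langle(ww')^2\rangle\le W\langle w'^2\rangle_{u,\alpha}$, the second moment is at most $W$ times that in a dedicated run of the MPI tune.

## 5 Extrapolation to the LHC

**Predictions:** Consider a bounded MB observable, such as $N_{\rm ch}$ at a given energy, and fix $\alpha$ and $\nu$. Taking $f(x)=x$ in eq. (10) gives $\nu=\int \mathrm d\mu\;v/Z(v)$. By Result 1, the closure of the set of attainable pairs $(\nu,\langle A\rangle)$ is exactly the convex hull of the curve

$$v\longmapsto\Big(\frac v{Z(v)},\ \langle A\rangle_{v,\alpha}\Big),\qquad0\le v\le U,\tag{18}$$

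where $v=0$ denotes the limit with a single scattering.

The complete profile uncertainty is thus the vertical section of this hull at $\nu$. Each endpoint lies on a supporting line of the hull, so it is a mixture of at most two Gaussian tunes. The full MPI band is the union of these sections over the allowed $(\alpha,\nu)$, and all of them come from the same sample.

Data can be included without choosing a functional form for the profile. By eq. (9), requiring an MB or UE average to lie in a measured interval imposes two linear inequalities on $\lambda$. At fixed $\alpha$, finding the range of any further average is then a linear programme, once its denominator is normalized to one. The same holds for ratios of averages, such as the means with low-multiplicity bins removed that were tabulated in [3].

**Comparison to Current Reweighting:** The method of [9] generates UE events with a nominal profile $u_*$. It multiplies the ratio of normalized overlaps, $O(b)/O_*(b)$, by a veto-algorithm weight at the same $b$. We compare the methods for independent scatterings, with no veto on scatterings harder than the trigger.

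**Result 5 (Fixed Impact Parameter):** *For any nominal tune, at least one of the two targets $u_1=Ue^{-b^2/b_0^2}$ and $u_2=u_1/2$ has*

$$\langle w^2\rangle\ge\frac12\left(\frac{e^{U/24}-1}{U/24}\right)^2.\tag{19}$$

*Moreover, reweighting from the profile $\exp[-(b/b_0)^p]$ to one with a smaller power has infinite variance, for any widths.*

*Proof.* Averaging over rejected trials cannot increase the second moment. It leaves the likelihood ratio

$$\frac O{O_*}\,e^{u_*-u}\prod_i\frac{u\,\rho(t_i)}{u_*\,\rho_*(t_i)}.$$

The Poisson average of its square is $(O/O_*)^2\exp(u_*-2u+\chi u^2/u_*)$, where $\chi=\int\rho^2/\rho_*\ge1$. Hence

$$\langle w^2\rangle\ge\int \mathrm d^2b\,\frac{O^2}{O_*}\exp\frac{(u-u_*)^2}{u_*}.\tag{20}$$

The two targets have the same $O$. At each $b$, the larger of their two exponents is smallest at $u_*=3u_1/4$, where it equals $u_1/12$. By Cauchy–Schwarz, the sum of their second moments is at least

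$$\int \mathrm d^2b\,\frac{O^2}{O_*}e^{u_1/12}\ge\Big(\int \mathrm d^2b\;O\,e^{u_1/24}\Big)^2.$$

Using $O\,\mathrm d^2b=\mathrm du_1/U$ gives eq. (19). If the target has a smaller power than the nominal profile, then $O^2/O_*\to\infty$ at large $b$, and (20) diverges. ∎

The divergence applies, for example, to the change of profile from Perugia 0 to Perugia SOFT. A cutoff on $b$ makes the variance finite but cutoff dependent.

Table 1 evaluates the bounds. For orientation, combine the Perugia 2012 ueHi–ueLo range, $p_{\perp0}(7\ \text{TeV})=2.46$–$2.92$ GeV, with the Perugia 2011 range $P_{90}=0.16$–$0.32$. At 14 TeV this gives $p_{\perp0}$ between 2.74 and 3.65 GeV, inside the range used in the table.

| | $U=30$ | $U=100$ | $U=300$ |
|---|---|---|---|
| MB, all profiles, fixed $p_{\perp0}$: $W\le$ | 2.41 | 2.66 | 2.85 |
| MB, all profiles, $p_{\perp0}=2$–$4$ GeV: $W\le$ | 6.5 | 8.7 | 11.4 |
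| UE, all profiles, fixed $p_{\perp0}$: $W\le$ | 4.09 | 5.24 | 6.32 |
| UE, all profiles, $p_{\perp0}=2$–$4$ GeV: $W\le$ | 13.6 | 22.6 | 36.4 |
| UE, fixed $b$, worse of two targets: $\langle w^2\rangle\ge$ | 1.9 | 116 | $2.3\times10^8$ |

*Table 1: Bounds from eqs. (13)–(15) and (19), for $c=1$ and $\beta=5/4$. They hold for any parton densities. The first four rows also bound $\langle w^2\rangle$.*

The gain concerns broad variations, changes of profile and large numbers of interactions. For small variations, fixed-$b$ weights can be close to one, as found in [9], and can be more efficient than ours.

## 6 Conclusions

Under A1–A4, a finite list of MPI variations can be replaced by the exact band over all log-convex profiles, normalizations and regularization scales in a given range. Gaussian tunes generate this band by convex combination. One sample covers it with optimal bounded weights. For up to 100 interactions at the centre of the collision and $c=1$, covering every profile in minimum bias costs less than a factor of three in effective sample size.

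These are statements about the model. The algorithm has not been implemented here, and numerical multiplicity bands require a generator run to obtain the curve (18). Diffraction, $x$-dependent profiles and profiles that are not log-convex in $b^2$ remain outside the band.

## Appendix A: Proof of the Uniform Error Bound

The estimator and its mean are linear in $p_u$, so by Result 1 it suffices to consider Gaussian tunes. Write $wA=x_n(v)\,Y_\alpha$, with

$$x_n(v)=\frac{p_v(n)}{\bar e_n}\in[0,1],\qquad Y_\alpha=W\,\frac{\bar e_n}{e_n}\frac{L_\alpha}{\hat L}\,A .$$

Starting from $x_0=0$, the upward steps of the sequence $x_n$ sum to at most 2, for the following reasons.

- For $n\le N$ we have $x_n=G_nT_n/Z$, so $x_n-x_{n-1}\le p_v(n)$. These steps sum to at most 1.
- The step to $n=N+1$ is at most 1.
- For $n>N$ we have $x_n\propto T_n(v)/T_n(U)$. This ratio is the probability of $z\le cv$ under the density proportional to $z^{n-1}e^{-z}$ on $(0,cU)$. Increasing $n$ multiplies the density by an increasing function, so the ratio cannot increase.

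Decomposing $x_n$ into its level sets therefore writes it as a superposition of indicator functions of intervals, with total mass at most 2. Each is a difference of two indicators $\mathbf 1(n\le m)$, with $0\le m\le\infty$. The error $\delta(v,\alpha)=\hat A-\langle A\rangle$ thus satisfies

$$\sup_v|\delta|\le4\sup_m|\Xi_m|,$$

where $\Xi_m$ is the sample mean of $Y_\alpha\mathbf 1(n\le m)$ minus its expectation.

By symmetrization [17], $\mathrm E\sup_m\Xi_m^2$ is at most four times the same quantity for the uncentred sample mean with an independent random sign on each event. Condition on the events and order them by $n$. The signed partial sums form a martingale, and Doob's $L^2$ inequality costs another factor of four. Hence

$$\mathrm E\sup_v\delta^2\le256\,\mathrm E\,Y_\alpha^2/M.$$

From $Q=e_n\hat L/W$, $\bar e_n\le2e_n$ and $L_\alpha\le\hat L$, we obtain $\mathrm E\,Y_\alpha^2\le2WW_0$. The same argument applies to $\partial_\alpha\delta$, for which eq. (11) gives $\mathrm E(\partial_\alpha Y_\alpha)^2\le2W\beta^2\sum_nn\bar e_n$. Finally, for $\Delta>0$,

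$$\sup_\alpha\delta^2\le\frac1\Delta\int\delta^2\,\mathrm d\alpha+2\int|\delta|\,|\partial_\alpha\delta|\,\mathrm d\alpha .$$

Taking the supremum over $v$, then the expectation, and applying Cauchy–Schwarz proves eq. (16). ∎

## Appendix B: Varying a Sharp Cutoff

Let the cutoff on $t$ range over $[\tau_-,\tau_+]$, with $u$ referring to the scatterings above it. Let $\rho_\alpha$ be the spectrum for the lowest cutoff, and $F_\alpha(\tau)>0$ its fraction above $\tau$. Put $\ell=\max_\alpha\ln[1/F_\alpha(\tau_+)]$.

The likelihood of a list is largest at the cutoff $\tau^*=\min(\tau_+,t_1,\dots,t_k)$, where it equals $\tilde L_\alpha=L_\alpha/F_\alpha(\tau^*)^k$. As a measure on lists, $\tilde L_\alpha$ has two parts.

- With mass 1, all entries are independent draws from the spectrum above $\tau_+$.
- With mass $-k\,\mathrm d\ln F_\alpha(\tau)$, the smallest entry is at $\tau<\tau_+$ and the others are independent draws above $\tau$.

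The total mass is at most $1+n\ell$.

The derivative $\partial_\alpha\ln\tilde L_\alpha$ is the sum over entries of $\partial_\alpha\ln g_\alpha(t_i)$ minus its mean above $\tau^*$. At given $\tau^*$, the independent entries contribute at most $\beta\sqrt n$ to its mean modulus. An entry at $\tau^*$ contributes at most $2\beta$. Applying eq. (12) to $\tilde L_\alpha$ gives

$$S_n\le(1+n\ell)\left[1+\tfrac12\beta\Delta(\sqrt n+2)\right].$$

Since $\bar e_n\le1/n$ for $n\le N$ and has a Poisson tail beyond, $W=O(U^{3/2})$.

Results 1 and 2 hold with $\hat L=\max_\alpha\tilde L_\alpha$ and with the truncated likelihood in the numerator of (7). Lists are proposed from $e_nB$, with $\tilde L$ replacing $L$ in $B$, by sampling the two parts above according to their masses.
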